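\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title[Miura factorization and integrality]{Miura factorization and the integrality of the H\"ormander--Bernhardsson recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the integrality conjectured by Bondarenko,
Ortega-Cerd\`a, Radchenko, and Seip, and proved by Nguyen-Dang and by F\"urnsinn, Radchenko,
and Zudilin: if \(\widetilde u_{-1}=0\), \(\widetilde u_0=1\), and
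\[
(n+1)\widetilde u_{n+1}
=(4n+2)\bigl(n(n+1)-\lambda\bigr)\widetilde u_n+4nx\,\widetilde u_{n-1},
\]
then every \(\widetilde u_n\) lies in \(\Z[x,\lambda]\).

We construct the generating series from two first-order equations, both of which are solved
without any division. Differentiating one of them twice gives the recurrence. No determinants,
orthogonal polynomials, or binomial identities are used, and the prime \(2\) needs no special
treatment.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Among the entire functions of exponential type at most \(\pi\) that equal \(1\) at the origin,
exactly one has least \(L^1(\R)\) norm. This function \(\varphi\) is named after H\"ormander and
Bernhardsson \cite{HB93}.

Bondarenko, Ortega-Cerd\`a, Radchenko, and Seip \cite{BOCRS} wrote \(\varphi(z)\) as
\(\Phi(z)\Phi(-z)\), where \(\Phi\) is an eigenfunction of one of the operators
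\[
L_{a,b}(f)(z):=z^2f''(z)+(2z-a)f'(z)+b^2z^2f(z).
\]
When \(L_{1,b}f=\lambda f\) and \(f(0)=1\), the coefficient \(u_n(b,\lambda)\) of \(z^{2n}\) in
\(f(z)f(-z)\) is obtained by putting \(x=b^2\) in the polynomials defined by
\(\widetilde u_{-1}=0\), \(\widetilde u_0=1\), and
\begin{equation}\label{eq:recurrence}
\widetilde u_{n+1}
=\frac{4n+2}{n+1}\bigl(n(n+1)-\lambda\bigr)\widetilde u_n
+\frac{4n}{n+1}x\,\widetilde u_{n-1}
\qquad(n\ge0).
\end{equation}
Each step divides by \(n+1\), but Conjecture~2 of \cite[\S10.3]{BOCRS} predicts that no
denominator survives. This was proved by Nguyen-Dang \cite[Theorem~1]{ND} and, independently,
by F\"urnsinn, Radchenko, and Zudilin \cite[Theorem~1]{FRZ}. Our aim is a simpler proof of
their result.

\begin{theorem}\label{thm:main}
All the polynomials \(\widetilde u_n(x,\lambda)\), \(n\ge0\), belong to \(\Z[x,\lambda]\).
In particular, \(u_n(b,\lambda)=\widetilde u_n(b^2,\lambda)\) belongs to \(\Z[b^2,\lambda]\).
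\end{theorem}

\subsection*{Method of proof}
Put \(D=z^2\,d/dz\). The recurrence \eqref{eq:recurrence} says that a certain operator of order
three in \(D\) annihilates \(\sum\widetilde u_nz^{2n}\). This operator factors as
\[
(D-w)\circ D\circ(D+w),
\]
where the series \(w=1+O(z)\) satisfies a Riccati equation. It is therefore enough to solve the
Riccati equation and then the linear equation \((D+w)Y=1\). Since \(D\) raises the order of
vanishing at \(0\), neither step requires a division. In this sense the irregular singularity
at the origin is the cause of the integrality.

The tools are classical in the theory of the Korteweg--de Vries equation. The factorization is
the one attached to Miura's transformation \cite{Miura} (see \cite{KW}), and the recursive
solution of a Riccati equation is the device that produces the conserved densities in
\cite{MGK}. The third-order equation itself appears in \cite[\S3]{BOCRS} and \cite[\S1]{FRZ}.
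What we add is the observation that the factorization holds over \(\Z[x,\lambda]\) and proves
Theorem~\ref{thm:main} at once.

The earlier arguments run as follows. In \cite{ND}, a determinant is evaluated in the monomial
basis and in the Legendre basis, using the integrality, the differential equation, and the
three-term recurrence of the scaled Legendre polynomials. The proof in \cite[\S1]{FRZ} rests on
the formula
\[
\widetilde u_n=\sum_{0\le k\le n/2}\binom{n-k}{k}\binom{2n-2k}{n-k}\,
x^k\,(n-2k)!\,\alpha_{n-2k},
\]
where \(f=\sum\alpha_mz^m\) is the formal solution of \(L_{1,b}f=\lambda f\) with
\(\alpha_0=1\). One must find this formula and then check that the generating series of its two
sides satisfy the same differential equation; the check is left to the reader there. The proof
below needs no closed formula, and all of its computations are displayed.

Closest in spirit is the general result \cite[Theorem~2]{FRZ}, whose proof also uses a
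nonlinear differential equation, namely a quadratic first integral for a generating series.
Solving that equation for the next coefficient costs a factor \(2\). It thus yields
\(\widetilde u_n\in\Z[\frac12][x,\lambda]\), and the prime \(2\) must be handled separately.
Our equation for the generating series is linear, and all primes are treated together.

\subsection*{Organization of the paper}
Section~\ref{sec:main-proof} contains the whole proof and quotes no outside result.
Section~\ref{sec:complements} records some by-products and, for completeness, the determinant
identity that accompanies Theorem~\ref{thm:main} in \cite{ND}.

\section{Factorization proof of Theorem~\ref{thm:main}}
\label{sec:main-proof}

\subsection{Two integral power series}

Let
\[
R:=\Z[x,\lambda],\qquad D:=z^2\frac{d}{dz},\qquad q=\sum_m q_mz^m:=xz^4-\lambda z^2.
\]
Then \(D\) is a derivation of \(R[[z]]\), and \(Dz^m=mz^{m+1}\).

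\begin{lemma}\label{lem:series}
There are series \(r=\sum r_mz^m\) and \(Y=\sum y_mz^m\) in \(R[[z]]\), with \(r_0=0\) and
\(y_0=1\), such that
\begin{equation}\label{eq:system}
r=q+r^2+Dr,\qquad Y=1+2rY-DY.
\end{equation}
\end{lemma}

\begin{proof}
The constant terms agree. In degree \(m\ge1\) the equations read
\[
r_m=q_m+\sum_{j=1}^{m-1}r_jr_{m-j}+(m-1)r_{m-1},
\qquad
y_m=2\sum_{j=1}^{m}r_jy_{m-j}-(m-1)y_{m-1},
\]
and these formulas define \(r_m,y_m\in R\) recursively.
\end{proof}

\subsection{Elimination of \texorpdfstring{\(r\)}{r}}

\begin{lemma}\label{lem:third-order}
The series \(Y\) satisfies
\begin{equation}\label{eq:third-order}
DY=D^3Y+4q\,DY+2(Dq)\,Y.
\end{equation}
\end{lemma}

\begin{proof}
In this proof a prime denotes \(D\). With \(w:=1-2r\), the equations \eqref{eq:system} become
\[
w^2-2w'=1-4q,\qquad Y'=1-wY.
\]
Differentiating the first gives \(ww'-w''=-2q'\). Differentiating the second gives
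\(Y''=-w'Y-wY'\), and then
\begin{align*}
Y'''&=-w''Y-2w'Y'-wY''\\
&=(w^2-2w')Y'+(ww'-w'')Y=(1-4q)Y'-2q'Y.\qedhere
\end{align*}
\end{proof}

\subsection{Comparison of coefficients}

We have \(Dq=4xz^5-2\lambda z^3\), so the operator on the right of \eqref{eq:third-order} sends
\(z^m\) to
\begin{equation}\label{eq:monomial}
(m+1)\bigl(m(m+2)-4\lambda\bigr)z^{m+3}+4(m+2)x\,z^{m+5}.
\end{equation}
Set \(y_m:=0\) for \(m<0\). The coefficient of \(z^{2n+3}\) in \eqref{eq:third-order} now gives
\[
(2n+2)\,y_{2n+2}=4(2n+1)\bigl(n(n+1)-\lambda\bigr)y_{2n}+8nx\,y_{2n-2}
\qquad(n\ge0).
\]
This is \eqref{eq:recurrence} multiplied by \(2n+2\). As \(y_0=1\), it follows that
\(\widetilde u_n=y_{2n}\in\Z[x,\lambda]\) for all \(n\ge0\), which is
Theorem~\ref{thm:main}.\qed

\section{The Riccati series and the finite compressions}
\label{sec:complements}

The series \(r\) converts \eqref{eq:recurrence} into a linear recurrence without denominators.

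\begin{corollary}\label{cor:convolution}
One has
\begin{equation}\label{eq:reciprocal}
\sum_{n\ge0}\widetilde u_nz^{2n}=\frac{1}{1-r(z)-r(-z)}.
\end{equation}
Hence \(\widetilde u_n=2\sum_{k=1}^{n}r_{2k}\,\widetilde u_{n-k}\in2\Z[x,\lambda]\) for
\(n\ge1\).
\end{corollary}

\begin{proof}
By \eqref{eq:third-order} and \eqref{eq:monomial}, \(my_m\) is a linear combination of
\(y_{m-2}\) and \(y_{m-4}\). By induction \(y_m=0\) for odd \(m\), so \(Y\) is even and \(DY\)
is odd. The even part of the second equation in \eqref{eq:system} is then
\(Y=1+\bigl(r(z)+r(-z)\bigr)Y\).
\end{proof}

For example, \(r_2=-\lambda\), \(r_3=-2\lambda\), and \(r_4=\lambda^2-6\lambda+x\), so that
\[
\widetilde u_1=2r_2=-2\lambda,\qquad
\widetilde u_2=2r_2\widetilde u_1+2r_4=6\lambda^2-12\lambda+2x.
\]

\begin{remark}\label{rem:log-derivative}
For \(x=b^2\) we have \(z^2(L_{1,b}-\lambda)=D^2-D+q\). If \(f=1+O(z)\) is the formal solution
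of \(L_{1,b}f=\lambda f\), then \(Df/f\) solves the first equation in \eqref{eq:system} and has
no constant term, so \(r=Df/f\). Thus the logarithmic derivative of \(f\) is integral, although
\(f\) is not. At the parameters that correspond to \(\varphi\), formula \eqref{eq:reciprocal}
is a rescaled form of the identity in \cite[Theorem~2.1]{BOCRS}.
\end{remark}

\begin{remark}\label{rem:general-q}
Lemmas~\ref{lem:series} and~\ref{lem:third-order} use only that \(q\) has no constant term.
Taking \(q=\sum_{k\ge1}a_kz^{2k}\) with indeterminate \(a_k\), and reading off the coefficient
of \(z^{2n+1}\) in \eqref{eq:third-order}, we see that the solution of
\[
v_0=1,\qquad
nv_n=2n(n-1)(2n-1)v_{n-1}+\sum_{k=1}^{n}(4n-2k)\,a_kv_{n-k}\qquad(n\ge1)
\]
lies in \(\Z[a_1,a_2,\dots]\). With \(2\) inverted, this is a case of \cite[Theorem~2]{FRZ}.
\end{remark}

The second theorem of \cite{ND} is independent of integrality. We include it with its original
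proof. For \(n\ge0\), let \(T_n(a,\lambda)=(t_{ij})_{0\le i,j\le n}\) be the tridiagonal matrix
with
\[
t_{jj}=j(j+1)-\lambda,\qquad t_{j-1,j}=\frac{ja}{2j+1},\qquad t_{j,j-1}=-\frac{ja}{2j-1}.
\]

\begin{proposition}[{\cite[Theorem~2]{ND}}]\label{prop:compression}
If \(n\ge0\), then
\[
\widetilde u_{n+1}(a^2,\lambda)=\binom{2n+2}{n+1}\det T_n(a,\lambda).
\]
\end{proposition}

\begin{proof}
Put \(E_0:=1\) and \(E_{n+1}:=\det T_n(a,\lambda)\), so that \(E_1=-\lambda\). For \(n\ge1\),
the last row of \(T_n\) gives
\[
E_{n+1}=\bigl(n(n+1)-\lambda\bigr)E_n+\frac{n^2a^2}{4n^2-1}E_{n-1}.
\]
Multiply this by
\[
\binom{2n+2}{n+1}=\frac{4n+2}{n+1}\binom{2n}{n}=\frac{4(4n^2-1)}{n(n+1)}\binom{2n-2}{n-1}.
\]
We find that \(\binom{2n}{n}E_n\) satisfies \eqref{eq:recurrence} with \(x=a^2\). Its first two
values are \(1=\widetilde u_0\) and \(-2\lambda=\widetilde u_1\).
\end{proof}

\end{document}
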